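# An addition formula in commuting variables for the Askey–Wilson polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an addition formula for the Askey–Wilson polynomials with four free parameters, and a companion formula of disk type. The addition formula of Floris and Koelink for $q$-disk polynomials is a limit case of the second. The first gives an addition formula for all little $q$-Jacobi polynomials $p_n(x;q^\alpha,q^\beta;q)$, and it tends to Koornwinder's formula for Jacobi polynomials as $q\uparrow1$. The associated product formula has a nonnegative kernel for $\alpha\ge\beta\ge0$.

1. Introduction.
2. Askey–Wilson polynomials with shifted parameters.
3. Some difference operators.
4. Spectral analysis of the operators.
5. Addition formula in commuting variables.
6. Product formula.
7. Limit cases.

## 1. Introduction

Addition formulas for special functions usually originate, for special parameter values, in the representation theory of a group. The basic example for orthogonal polynomials is Koornwinder's formula [12] for the Jacobi polynomials $R_n^{(\alpha,\beta)}$, normalised to be $1$ at $1$:
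$$
\begin{aligned}
&R_n^{(\alpha,\beta)}\bigl(2|\cos\theta_1\cos\theta_2+re^{i\phi}\sin\theta_1\sin\theta_2|^2-1\bigr)\\
&\quad=\sum_{k=0}^n\sum_{l=0}^k C_{n,k,l}\,f_{k,l}(\theta_1)f_{k,l}(\theta_2)\,r^{k-l}R_l^{(\alpha-\beta-1,\beta+k-l)}(2r^2-1)\,C^\beta_{k-l}(\cos\phi).
\end{aligned}\tag{1.1}
$$
Here $C^\beta_{k-l}$ is a Gegenbauer polynomial, $f_{k,l}(\theta)=(\sin\theta)^{k+l}(\cos\theta)^{k-l}R_{n-k}^{(\alpha+k+l,\beta+k-l)}(\cos2\theta)$, and
$$
C_{n,k,l}=\frac{(\alpha+k+l)(\beta+k-l)}{\alpha\beta}\,\frac{(\alpha)_k(\alpha-\beta)_l}{(\beta+1)_k(1)_l}\,
\frac{(1)_n(n+\alpha+\beta+1)_k(\beta+1)_n(\alpha+1)_{n+l}}{(1)_{n-k}(\beta+1)_{n-l}(\alpha+1)_n(\alpha+1)_{k+l}^2}.
$$
The range in which the corresponding product formula has a nonnegative kernel was determined by Gasper [5].

The $q$-analogues known to us all concern subfamilies or limit cases of the Askey–Wilson polynomials. Dunkl [2] treated $q$-Hahn polynomials, and Rahman and Verma [18] the continuous $q$-ultraspherical polynomials. The quantum $SU(2)$ group gives the Legendre case $\alpha=\beta=0$; see Koornwinder [13], Noumi and Mimachi [16], Koelink [8], [9], and Koelink and Rosengren [10]. Floris [3] found a formula for $q$-disk polynomials in non-commuting variables, which Floris and Koelink [4, Thm. 5.1] turned into one in commuting variables. This frees $\alpha$, but the formula of type (1.1) contained in it has $\beta=0$ [4, Rem. 5.4]. The possibility of an Askey–Wilson version was raised in [9, §1].

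Product formulas with nonnegative kernels are known for certain $q$-Racah and continuous $q$-Jacobi polynomials [6], [17]. For little $q$-Jacobi polynomials they are known for $\beta=0$ [4, Cor. 6.4] and in the limit $q=0$ [14].

In this paper we remove both the restriction to $\beta=0$ and the restriction to the little $q$-Jacobi level. Theorem 5.1 is an analogue of (1.1) for the general Askey–Wilson polynomial. Theorem 5.2 lifts [4, Thm. 5.1] to the Askey–Wilson level, with an additional parameter. Theorems 6.1 and 6.2 give nonnegative product formulas. For little $q$-Jacobi polynomials with $\beta\ge0$, the condition $\alpha\ge\beta$ is necessary and sufficient for nonnegativity at all $q$.

Two questions remain open here. We do not settle nonnegativity for $-1<\beta<0$. We also have explicit eigenfunctions, but no closed form for a complete orthogonal system of them, as [4] has in its case. We do not claim to recover the formulas of [6], [17], [18].

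As in [13] and [4], we prove an operator identity and pair it with eigenvectors. Our operators were suggested by the Gelfand–Tsetlin formulas and the Biedenharn–Elliott identity, but no quantum group is used. Difference operators with shifts along roots of type $A$ also occur in [15]. The cancellation of poles in Lemma 3.2 is the standard argument for operators of Macdonald type.

Section 2 collects contiguous relations, section 3 introduces the operators, and section 4 contains the main computation. Sections 5 and 6 give the addition and product formulas, and section 7 the limit cases.

We follow [7] for basic hypergeometric series. Throughout, $q=e^{-2h}$ with $h>0$, and
$$
[x]=q^{-x/2}-q^{x/2},\qquad \langle x\rangle=q^{-x/2}+q^{x/2},\qquad\text{so that}\qquad [x][y]=\langle x+y\rangle-\langle x-y\rangle .
$$
We put $[x]_k=[x][x+1]\cdots[x+k-1]$ and $[x]_{-k}=1/[x-k]_k$. We abbreviate $[x\pm y]=[x+y][x-y]=[x]^2-[y]^2$, and likewise $[x\pm y]_k$. The unit vectors of $\mathbb Z^4$ are $e_a$, and $|t|=t_1+\dots+t_4$. Parameters are generic complex numbers unless stated otherwise. Identities extend by continuity wherever both sides make sense.

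## 2. Askey–Wilson polynomials with shifted parameters

For $t\in\mathbb C^4$ put
$$
W_n(y;t)=\prod_{b=2}^4[t_1+t_b]_n\sum_{r=0}^n\frac{[-n]_r[n+|t|-1]_r[t_1\pm y]_r}{[1]_r[t_1+t_2]_r[t_1+t_3]_r[t_1+t_4]_r},\tag{2.1}
$$
and $W_n=0$ for $n<0$. This is $q^{-n|t|/2-3n(n-1)/4}$ times the Askey–Wilson polynomial $p_n(\frac12\langle2y\rangle;q^{t_1},\dots,q^{t_4}|q)$ of [1]. It is symmetric in the $t_a$ and has degree $n$ in $[y]^2$. We write $W_n\{X;t\}$ when an operator $X$ is substituted for $[y]^2$. The contiguous relations of [9, Rem. 3.6] read, for $n\ge0$ and with $y$ suppressed,
$$
[2n+|t|-1]W_n(t)=[n+|t|-1]W_n(t+e_1)-[n]\prod_{2\le b<c}[n+t_b+t_c-1]\;W_{n-1}(t+e_1),\tag{2.2}
$$
$$
[2n+|t|][t_1\pm y]W_n(t+e_1)=\prod_{b\ge2}[n+t_1+t_b]\;W_n(t)-W_{n+1}(t).\tag{2.3}
$$

We also use Lagrange interpolation in the variable $q^w$. Let $g(w)=\prod_{i=1}^p[\eta_i-w]$. For nodes $\lambda_1,\dots,\lambda_n$ put $\Delta_a=\prod_{e\ne a}[\lambda_e-\lambda_a]$ and $D=\sum\eta_i-\sum\lambda_a$. Then
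$$
\sum_a\frac{g(\lambda_a)}{\Delta_a}=\begin{cases}0&(p=n-2),\\ [D]&(p=n),\end{cases}\tag{2.4}
$$
$$
\sum_a\frac{g(\lambda_a)}{\Delta_a}\prod_{e\ne a}[\lambda_e-w]=\begin{cases}g(w)&(p=n-1),\\ g(w)-[D-w]\prod_e[\lambda_e-w]&(p=n+1).\end{cases}\tag{2.5}
$$

Fix $\alpha,\beta,\rho,\sigma,\sigma',y,z$, and put $\gamma=\frac12(\alpha+\beta)$, $\tau=\frac12(\alpha-\beta)$. With
$$
t(\alpha,\beta;u,v)=\tfrac12(1+\beta+u+v,\ 1+\beta-u-v,\ 1+\alpha-u+v,\ 1+\alpha+u-v)
$$
define
$$
t=t(\alpha,\beta;\rho,\sigma),\quad t'=t(\alpha,\beta;\rho,\sigma'),\quad t''=t(\alpha,\beta;\sigma,\sigma'),\quad \hat t=t(\alpha+\beta,0;\sigma,\sigma').
$$
Every point of $\mathbb C^4$ is of the form $t''$. A prime on a quantity means that $(y,\sigma,t)$ is replaced by $(z,\sigma',t')$.

We identify $\mathbf k\in\mathbb Z^4$ with
$$
\lambda=\lambda^0+(k_1,-k_2,k_3,-k_4),\qquad \lambda^0=\tfrac12(\rho+\beta,\ \rho-\beta,\ \alpha-\rho,\ -\alpha-\rho).
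$$
Its *level* is $\delta=|\lambda|=k_1-k_2+k_3-k_4$. Put
$$
m_{ab}=\lambda_a+\lambda_b-\tfrac\delta2,\qquad \theta_a^\varepsilon=\bigl[y+\tfrac12+\varepsilon(\lambda_a+\tfrac\sigma2)\bigr]\quad(\varepsilon=\pm1).
$$
If $N=\nu-\frac12-\gamma-\frac12|\mathbf k|$ is an integer, define
$$
F_\nu(\lambda)=[\alpha+\beta+1]_{N+|\mathbf k|}\prod_a(-1)^{k_a}[t_a-y]_{k_a}\;W_N(y;t+\mathbf k).
$$
We call $N$ the *degree*. In this normalisation (2.2) and (2.3) become symmetric in the four indices.

**Lemma 2.1.** *If the degree on the left is nonnegative, then*
$$
[2\nu]\,\theta_a^\varepsilon F_\nu(\lambda+\varepsilon e_a)=F_{\nu+\frac12}(\lambda)-\bigl[\nu+\varepsilon(\sigma+\tfrac\delta2)\bigr]\prod_{b\ne a}[\nu+\varepsilon m_{ab}]\;F_{\nu-\frac12}(\lambda).
$$

*Proof.* Put $T=t+\mathbf k$. Then
$$
\begin{gathered}
\tfrac12|T|-1=m_{13},\qquad \tfrac12(T_1+T_3-T_2-T_4)=\sigma+\tfrac\delta2,\\
\tfrac12(T_1+T_2-T_3-T_4)=m_{14},\qquad \tfrac12(T_1+T_4-T_2-T_3)=m_{12},
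\end{gathered}
$$
and $m_{ab}=-m_{cd}$ for complementary pairs. If the shift raises $T_a$, then $\theta_a^\varepsilon=[y+T_a]$ and the claim is (2.3) for $T$. If it lowers $T_a$, then $\theta_a^\varepsilon=[y+1-T_a]$ and the claim is (2.2) for $T-e_a$. ∎

Finally put
$$
c_N(\mathbf k)=\frac{[\alpha+\beta+1]_{N+|\mathbf k|}}{[1]_N[\beta+1]_{N+k_1+k_2}[\alpha+1]_{N+k_3+k_4}[1+\gamma+\rho]_{N+k_1+k_4}[1+\gamma-\rho]_{N+k_2+k_3}},
$$
which is $0$ for $N<0$, and $G_\nu(\lambda)=c_N(\mathbf k)/[\alpha+\beta+1]^2_{N+|\mathbf k|}$. Under shifts, $G_\nu$ behaves like $\prod_{a<b}1/\Gamma(\nu+\frac12+m_{ab})$, where $\Gamma(x+1)=[x]\Gamma(x)$. The functions to be studied are
$$
\Psi_\nu=G_\nu F_\nu F'_\nu=c_N(\mathbf k)\prod_a[t_a-y]_{k_a}[t'_a-z]_{k_a}\;W_N(y;t+\mathbf k)W_N(z;t'+\mathbf k).\tag{2.6}
$$

## 3. Some difference operators

On level $0$ we use the coordinates
$$
k=k_1+k_3=k_2+k_4,\qquad l=k_3-k_2,\qquad m=k_1-k_2 .
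$$
Let $\Lambda\subset\mathbb Z_+^4$ be the set of points of level $0$ with $k_1,k_2,l\ge0$. Put $x_0=y+z+\frac12(\alpha+1)$ and $\theta_{ab}=\theta_a^+\theta_b^-$, and define
$$
(Xf)(\lambda)=[x_0]^2f(\lambda)+\sum_{a\ne b}u_{ab}\,\theta_{ab}\theta'_{ab}\bigl(f(\lambda+e_a-e_b)-f(\lambda)\bigr),
$$
$$
u_{ab}=\frac{[\lambda_a-\lambda_2^0][\lambda_1^0-\lambda_b]}{[\lambda_a-\lambda_b][\lambda_a-\lambda_b+1]}\prod_{c\ne a,b}\frac{[\lambda_a+\lambda_c+\tau]}{[\lambda_a-\lambda_c][\lambda_c-\lambda_b]}.
$$
A step that lowers $k_1$, $k_2$ or $l$ has the factor $[-k_1]$, $[-k_2]$ or $[-l]$ in its coefficient. Hence $X$ acts on functions on $\Lambda$. For the same reason the operators
$$
(T^+f)(\lambda)=\sum_a\frac{[\lambda_a-\lambda_2^0][\lambda_a-\lambda_4^0]}{\prod_{b\ne a}[\lambda_a-\lambda_b]}\,\theta_a^+\theta_a'^+f(\lambda+e_a),
$$
$$
(T^-f)(\lambda)=\sum_a\frac{[\lambda_a-\lambda_1^0][\lambda_a-\lambda_3^0]}{\prod_{b\ne a}[\lambda_a-\lambda_b]}\,\theta_a^-\theta_a'^-f(\lambda-e_a)
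$$
act on functions on $\mathbb Z_+^4$. On level $\delta\ge0$ we put $X_\delta=[\hat t_1+\delta]^2-T^+T^-$.

Introduce the weights
$$
V=\prod_{a<b}\frac{[\lambda_a-\lambda_b]}{[\lambda_a^0-\lambda_b^0]},\qquad \omega=\prod_a\frac{[t_a+y]_{k_a}[t'_a+z]_{k_a}}{[t_a-y]_{k_a}[t'_a-z]_{k_a}},
$$
$$
d(\mathbf k)=V\,\frac{[\beta]_{k_1}[\beta]_{k_2}[\gamma-\rho]_{k_3}[\gamma+\rho]_{k_4}}{[1]_{k_1}[1]_{k_2}[1+\tau-\rho]_{k_3}[1+\tau+\rho]_{k_4}}\,\frac{[\alpha]_k[\alpha-\beta]_l[\rho+\tau]_m}{[\beta+1]_k[1]_l[1+\rho-\tau]_m},
$$
$$
d^*(\mathbf k)=V\,\frac{[\beta]_{k_1}[\gamma+\rho]_{k_1}}{[1]_{k_1}[1-\tau+\rho]_{k_1}}\,\frac{[\beta]_{k_2}[\gamma-\rho]_{k_2}}{[1]_{k_2}[1-\tau-\rho]_{k_2}}\,\frac{[\alpha]_{k_3}[\gamma-\rho]_{k_3}}{[1]_{k_3}[1+\tau-\rho]_{k_3}}\,\frac{[\alpha]_{k_4}[\gamma+\rho]_{k_4}}{[1]_{k_4}[1+\tau+\rho]_{k_4}} .
$$

**Proposition 3.1.** *The operator $X$ is symmetric for the bilinear form $\sum_\Lambda d\,\omega fg$. The operators $T^+$ and $T^-$ are mutually adjoint for $\sum_{\mathbb Z_+^4}d^*\omega fg$. In both cases one of $f,g$ has finite support.*

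*Proof.* We must show that weight times coefficient is the same for a step and for its reverse. We check this factor by factor.

Under $\lambda\mapsto\lambda+e_a$, the weight $\omega$ is multiplied by $(\theta_a^+\theta_a'^+)(\lambda)/(\theta_a^-\theta_a'^-)(\lambda+e_a)$. This accounts for the $\theta$'s.

Let $\{c,d\}$ be the complement of $\{a,b\}$. Dividing $V$ by the denominator of $u_{ab}$ at $\lambda$, or by that of $u_{ba}$ at $\lambda+e_a-e_b$, gives the same multiple of $[\lambda_c-\lambda_d]/[\lambda_a-\lambda_b+1]$.

Put $(\mu_1,\mu_2,\mu_3)=(m_{13},m_{23},m_{12})=(\gamma+k,\tau+l,\rho+m)$. Then $d/V$ is proportional to $\prod_a\varphi_1(\lambda_a)\prod_i\varphi_2(\mu_i)$, where
$$
\frac{\varphi_1(w+1)}{\varphi_1(w)}=\frac{[w-\lambda_2^0]}{[\lambda_1^0-w-1]},\qquad \frac{\varphi_2(w+1)}{\varphi_2(w)}=\frac{[\tau+w]}{[\tau-w-1]}.
$$
The signs cancel because $|\mathbf k|$ and $k+l+m$ are even. This accounts for the numerator of $u_{ab}$.

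For $T^\pm$, the quotient $V/\prod_{b\ne a}[\lambda_a-\lambda_b]$ does not depend on $\lambda_a$. Under $\lambda\mapsto\lambda+e_a$, the quotient $d^*/V$ is multiplied by $[\lambda_a-\lambda_2^0][\lambda_a-\lambda_4^0]/([\lambda_a+1-\lambda_1^0][\lambda_a+1-\lambda_3^0])$. ∎

On level $0$, for a pair $(a,b)$ with complement $\{c,d\}$, write
$$
m_1=m_{ac},\qquad m_2=m_{ad},\qquad m_3=m_{ab},\qquad M=m_1+m_2+1=\lambda_a-\lambda_b+1 .
$$
These are, up to signs and order, $\mu_1,\mu_2,\mu_3$. We have
$$
[M]\,u_{ab}=\frac{\bigl(\langle m_1+m_2+\beta\rangle-\langle m_3-\rho\rangle\bigr)[m_1+\tau][m_2+\tau]}{[m_1+m_2][m_1\pm m_3][m_2\pm m_3]} .
$$
For $f$ symmetric in $m_1,m_2$ put $S(f)=\sum_{a\ne b}[M]u_{ab}f(m_1,m_2,m_3)$. Let $\mathcal C$ consist of those $f$ that are linear combinations of $e^{\pm hm_3}$ and of $e^{h(\pm m_1\pm m_2+rm_3)}$ with $r\in\{0,2,-2\}$.

**Lemma 3.2.** *Let $\lambda\in\mathbb C^4$ with $|\lambda|=0$. For $f\in\mathcal C$ the sum $S(f)$ does not depend on $\lambda$. Moreover:*

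1. $S(e^{\pm hm_3})=0$;
2. $S\bigl([x-m_1][x-m_2][x\pm m_3]\bigr)=-[2x][x-\gamma][x-\tau]$;
3. $S([x+m_1+m_2])=\langle x+\alpha\rangle$;
4. $\displaystyle\sum_a[\lambda_a-\eta_1][\lambda_a-\eta_2]\prod_{b\ne a}\frac{[x+\lambda_a+\lambda_b]}{[\lambda_a-\lambda_b]}=[2x][x-\eta_1-\eta_2]$.

*Proof.* The sum $S(f)$ is symmetric in $\lambda$ and rational in the $e^{h\mu_i}$. It has at most simple poles, on the hyperplanes $\lambda_a-\lambda_b\in\frac{\pi i}h\mathbb Z$. By symmetry there is no pole on $\lambda_a=\lambda_b$. A translation by $\frac{\pi i}h(e_a-e_b)$ changes the sign of exactly two of the $e^{h\mu_i}$, and this leaves every term invariant. Hence there are no poles at all. Each term has a finite limit as any $\mu_i\to\pm\infty$, so $S(f)$ is constant.

To evaluate it, let $\mu_1\to+\infty$. In (1) all terms tend to $0$. In (2) the terms with $m_3=\pm\mu_1$ tend to $0$. The two terms with $m_1=\pm\mu_1$ and a given $m_2$ together tend to
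$$
[x-\gamma]\,[m_2+\tau][x-m_2]\,\frac{[x\pm m_3]}{[m_2\pm m_3]} .
$$
The function $\varphi(w)=[\tau+w][x-w]+[\tau-w][x+w]$ has degree one in $[w]^2$. So summing over $m_2=\pm\mu_2,\pm\mu_3$ gives $[x-\gamma]\varphi(x)$ by linear interpolation, which is (2). Letting $x\to\pm\infty$ in (2) gives $S(e^{\pm h(m_1+m_2)})=\pm e^{\pm h\alpha}$, and hence (3).

The sum in (4) is constant by the same argument. At $\lambda_1=\eta_1$, $\lambda_2=\eta_2$, $\lambda_4=-x-\eta_1$ only the term $a=3$ survives, and it has the stated value. ∎

## 4. Spectral analysis of the operators

Let $\Omega$ be the indicator function of $\mathbf k=\mathbf 0$. Let $\psi_n$ be the restriction of $\Psi_{n+\gamma+1/2}$ to $\Lambda$. Its degree at $\mathbf k$ is $n-k$, so it has finite support, with $\psi_{-1}=0$ and $\psi_0=\Omega$. Put
$$
w_n(x)=\frac{[\alpha+\beta+1]_n}{[1]_n[\beta+1]_n}\,W_n(x;t'').
$$

**Proposition 4.1.** *For all $n\in\mathbb Z_+$ we have $w_n\{X\}\Omega=\psi_n$.*

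*Proof.* We show that $X$ acts on the $\psi_n$ by the three-term recurrence of the $w_n$. Fix $\lambda$, and put $j=n+\gamma$, $\nu=j+\frac12$, $J=j+1$. For a pair $(a,b)$ put
$$
P_+=[J+m_1][J+m_2],\qquad P_-=[j-m_1][j-m_2],
$$
$$
E_+=\frac{[J+m_3][J+\sigma]}{[2J]},\qquad E_-=\frac{[j-m_3][j-\sigma]}{[2j]},\qquad B=\frac{E_++E_-}{[2\nu]} .
$$
Then $P_+-P_-=[2\nu][M]$. The following quantities do not depend on $(a,b)$:
$$
\Pi(x)=\prod_{i=1}^3[x\pm m_i],\quad f_+=\frac{F_{\nu+1}(\lambda)}{[2\nu][2J]},\quad f_0=F_\nu(\lambda),\quad f_-=\frac{[j\pm\sigma]\,\Pi(j)}{[2\nu][2j]}F_{\nu-1}(\lambda).
$$
The shift behaviour of $G$ gives
$$
G_\nu(\lambda+e_a-e_b)=\frac{P_-}{P_+}G_\nu(\lambda),\qquad G_\nu=\Pi(J)G_{\nu+1},\qquad G_{\nu-1}=\Pi(j)G_\nu .
$$

*Step 1.* Apply Lemma 2.1 at $\lambda+e_a$ in the direction $-e_b$, and then at $\lambda$ in the direction $e_a$. This gives
$$
\theta_{ab}F_\nu(\lambda+e_a-e_b)=f_+-P_+Bf_0+\frac{P_+}{P_-}f_- .\tag{4.1}
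$$
Using $-e_a$ in place of $-e_b$ gives $Hf_0=f_+-[2\nu]^{-1}(P_+E_++P_-E_-)f_0+f_-$, where
$$
H=\theta_a^+\,[y-\tfrac12-\lambda_a-\tfrac\sigma2]=\langle2y\rangle-\langle M+m_3+\sigma\rangle .
$$
Equivalently,
$$
(H+[M]E_+)f_0=f_+-P_-Bf_0+f_- .\tag{4.2}
$$

Negative degrees cause no difficulty. In deriving (4.1) and (4.2), a term of degree $-1$ arises only with coefficient $0$. Each relation is used only after multiplication by the value of $G_\nu$ at the point on its left, and this value vanishes if the degree there is negative. Moreover, once all values of $G$ are expressed through $G_{\nu+1}(\lambda)$, the denominators $P_\pm$ cancel from the identities below.

*Step 2.* Multiply (4.1) by its primed version and by $P_-/P_+$. Subtract the product of (4.2) and its primed version. The right-hand sides leave
$$
[2\nu][M]\Bigl(-\frac{f_+f'_+}{P_+}+\frac{f_-f'_-}{P_-}-B'f_-f'_0-Bf_0f'_-+P_-BB'f_0f'_0\Bigr).
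$$
With $\bar\sigma=\frac12(\sigma+\sigma')$ we also have
$$
\begin{aligned}
\frac{\theta_{ab}\theta'_{ab}-HH'}{[M]}&=\theta_a^+\theta_a'^+\,[y+z-m_3-\bar\sigma]\\
&=[2y+2z+M]-[M+2m_3+2\bar\sigma]-\bigl\langle y-z+\tfrac{\sigma-\sigma'}2\bigr\rangle[y+z-m_3-\bar\sigma].
\end{aligned}
$$
Hence $(X-[x_0]^2)\Psi_\nu=G_\nu S(R)$, where
$$
R=[2\nu]\Bigl(-\frac{f_+f'_+}{P_+}+\frac{f_-f'_-}{P_-}-B'f_-f'_0-Bf_0f'_-\Bigr)+\bigl(g_0+g_1-[2y+2z+M]\bigr)f_0f'_0,
$$
$$
g_0=\bigl\langle y-z+\tfrac{\sigma-\sigma'}2\bigr\rangle[y+z-m_3-\bar\sigma]+E_+\langle2z\rangle+E'_+\langle2y\rangle,
$$
$$
\begin{aligned}
g_1={}&[M+2m_3+2\bar\sigma]-E_+\langle M+m_3+\sigma'\rangle-E'_+\langle M+m_3+\sigma\rangle\\
&+[M]E_+E'_++[2\nu]P_-BB'.
\end{aligned}
$$

*Step 3.* Now apply Lemma 3.2.

- The functions $B$, $B'$ and $g_0$ are combinations of $e^{\pm hm_3}$, so they contribute nothing.
- The function $g_1$ lies in $\mathcal C$ and does not involve $y$ or $z$.
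- By part (3), $S([2y+2z+M])=[x_0]^2+2$.
- Part (2) with $x=J$ and $x=-j$ evaluates $S(\Pi(J)/P_+)$ and $S(\Pi(j)/P_-)$.

We obtain $X\psi_n=A_n\psi_{n+1}+B_n\psi_n+C_n\psi_{n-1}$, where
$$
A_n=\frac{[n+1][n+\beta+1]}{[2\nu][2J]},\qquad C_n=\frac{[j+\gamma][j+\tau][j\pm\sigma][j\pm\sigma']}{[2\nu][2j]},
$$
and $B_n=S(g_1)-2$ is independent of $\lambda$, $y$ and $z$.

*Step 4.* Relation (4.2) at $\mathbf k=\mathbf 0$, with $t''$ in place of $t$, reads
$$
[x]^2w_n=A_nw_{n+1}+\tilde B_nw_n+C_nw_{n-1}
$$
with the same $A_n$ and $C_n$. It remains to show that $B_n=\tilde B_n$.

At $\mathbf k=\mathbf 0$ only the pairs $(1,4)$, $(3,2)$, $(3,4)$ contribute to $X$, and for these $\theta_{ab}=[y+t_a][y+t_b]$. Take $y=-t_3$ and $z=-t'_4$. All three terms vanish and $x_0=-t''_4$, so $(X\psi_n)(\mathbf 0)=[t''_4]^2\psi_n(\mathbf 0)$. Since $W_n(\pm t_a;t)=\prod_{b\ne a}[t_a+t_b]_n$, we have $\psi_n(\mathbf 0)=w_n(t''_4)\ne0$. Comparing the two recurrences gives $B_n=\tilde B_n$. ∎

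For $n\ge n'\ge0$ let $\psi_{n,n'}$ be the restriction of $\Psi_\nu$, with $2\nu=n+n'+2\gamma+1$, to the points of $\mathbb Z_+^4$ of level $\delta=n-n'$. Its degree is $n-k_1-k_3=n'-k_2-k_4$, so it has finite support.

**Proposition 4.2.** *We have*
$$
\psi_{n,n'}=\frac{[\alpha+\beta+1]_n}{[1]_n[1]_{n'}}\,W_{n'}\{X_\delta;\hat t+\delta e_1\}\,(T^-)^\delta\Omega .
$$

*Proof.* Put $\Pi_a^\varepsilon=\prod_{b\ne a}[\nu+\varepsilon m_{ab}]$. Then $G_\nu(\lambda+\varepsilon e_a)=\Pi_a^{-\varepsilon}G_{\nu+1/2}(\lambda)$ and $G_{\nu-1/2}=\Pi_a^+\Pi_a^-G_{\nu+1/2}$. By Lemma 2.1,
$$
[2\nu]^2\theta_a^\varepsilon\theta_a'^\varepsilon\Psi_\nu(\lambda+\varepsilon e_a)=\Pi_a^{-\varepsilon}\Psi_{\nu+\frac12}+[\nu+\varepsilon(\sigma+\tfrac{|\lambda|}2)][\nu+\varepsilon(\sigma'+\tfrac{|\lambda|}2)]\,\Pi_a^\varepsilon\Psi_{\nu-\frac12}+\cdots,
$$
where the omitted terms do not depend on $a$. They drop out of $T^\pm\Psi_\nu$ by (2.4). The other two terms are summed by Lemma 3.2(4), applied to $\lambda_a-|\lambda|/4$ with $x=\pm\nu$.

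Write $\tilde\psi_{n,n'}=[1]_n[1]_{n'}\psi_{n,n'}/[2\gamma+1]_n$, and $\tilde\psi_{n,-1}=0$. The result is
$$
\begin{aligned}
[n+n'+2\gamma+1]\,T^-\tilde\psi_{n,n'}={}&[n+2\gamma+1]\tilde\psi_{n+1,n'}\\
&-[n'][n'+2\gamma][n'+\gamma-\sigma][n'+\gamma-\sigma']\tilde\psi_{n,n'-1},\\
[n+n'+2\gamma+2]\,T^+\tilde\psi_{n+1,n'}={}&[n+1][n+1+\gamma+\sigma][n+1+\gamma+\sigma']\tilde\psi_{n,n'}-\tilde\psi_{n+1,n'+1}.
\end{aligned}
$$
These have the coefficients of (2.2) and (2.3) for degree $n'$ and parameters $\hat t+\delta e_1$. Hence $X_\delta$ acts on the $\tilde\psi_{n'+\delta,n'}$ as $[x]^2$ acts on the $W_{n'}(x;\hat t+\delta e_1)$. The first relation with $n'=0$ gives $\tilde\psi_{\delta,0}=(T^-)^\delta\Omega$. ∎

We next construct eigenfunctions. Put $x_1=y+z+\gamma+\frac12$ and
$$
\Theta_r=\prod_a[\lambda_a-\lambda_2^0]_r=[\beta+k_1]_r[-k_2]_r[\gamma-\rho+k_3]_r[-\tau-\rho-k_4]_r .
$$

**Proposition 4.3.** *The terminating balanced ${}_6\varphi_5$-series*
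$$
\Phi_x(\mathbf k)=\sum_{r=0}^{k_2}\frac{[x_0\pm x]_r\,\Theta_r}{[1]_r[\beta]_r[y+t_2]_r[y+t_3]_r[z+t'_2]_r[z+t'_3]_r},
$$
$$
\Phi^*_x(\mathbf k)=\sum_{r=0}^{k_2}\frac{[x_1\pm x]_r\,\Theta_r}{[1]_r[\beta]_r[\gamma-\rho]_r[y+t_2]_r[z+t'_2]_r[x_1+\hat t_1+\delta]_r}
$$
*satisfy $X\Phi_x=[x]^2\Phi_x$ on $\Lambda$ and $X_\delta\Phi_x^*=[x]^2\Phi^*_x$ on level $\delta$. Moreover $\Phi_x(\mathbf 0)=1$ and $((T^+)^\delta\Phi_x^*)(\mathbf 0)=[x_1+\hat t_1]_\delta$.*

*Proof.* We compute for generic complex $\lambda$. With $w=\lambda_2^0+1-r$,
$$
\Theta_r(\lambda+e_a-e_b)-\Theta_r(\lambda)=-\frac{[r][M]}{[\lambda_a-\lambda_2^0]}\prod_{e\ne b}[\lambda_e-w]\;\Theta_{r-1}(\lambda).
$$
Insert this in $X$ and use $\lambda_a+\lambda_c+\tau=(\tau-\lambda_b)-\lambda_d$. For fixed $b$, the sum over $a$ is (2.5) with three nodes. It gives $\theta_a^+\theta_a'^+$ with $\lambda_a$ replaced by $\tau-\lambda_b$. The sum over $b$ is then (2.5) with four nodes, $p=5$ and $D-w=2x_0+r$. We find
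$$
\begin{aligned}
X\Theta_r={}&[x_0+r]^2\Theta_r\\
&-[r][\beta+r-1][y+t_2+r-1][y+t_3+r-1][z+t'_2+r-1][z+t'_3+r-1]\,\Theta_{r-1}.
\end{aligned}
$$
Similarly, (2.4) on level $\delta$ and (2.5) on level $\delta+1$ give
$$
\begin{aligned}
T^+\Theta_r={}&[x_1+r+\hat t_1+\delta]\,\Theta_r,\\
T^-\Theta_r={}&-[x_1+r-\hat t_1-\delta]\,\Theta_r\\
&+[r][\beta+r-1][\gamma-\rho+r-1][y+t_2+r-1][z+t'_2+r-1]\,\Theta_{r-1}.
\end{aligned}
$$
The eigenvalue equations follow by comparing coefficients of $\Theta_r$. The values at $\mathbf 0$ follow because $\Theta_r(\mathbf 0)=0$ for $r>0$. ∎

## 5. Addition formula in commuting variables

Put
$$
U_N(\mathbf k)=\prod_a[t_a+y]_{k_a}\,W_N(y;t+\mathbf k),\qquad U'_N(\mathbf k)=\prod_a[t'_a+z]_{k_a}\,W_N(z;t'+\mathbf k),
$$
so that $\omega\Psi_\nu=c_NU_NU'_N$. Pair Propositions 4.1 and 4.2 with an arbitrary function $f$, and move the operators to $f$ by Proposition 3.1. This gives
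$$
(w_n\{X\}f)(\mathbf 0)=\sum_\Lambda d\,c_{n-k}U_{n-k}U'_{n-k}\,f,\tag{5.1}
$$
$$
\frac{[\alpha+\beta+1]_n}{[1]_n[1]_{n'}}\bigl((T^+)^\delta W_{n'}\{X_\delta;\hat t+\delta e_1\}f\bigr)(\mathbf 0)=\sum d^*c_NU_NU'_N\,f.\tag{5.2}
$$
The last sum is over the $\mathbf k\in\mathbb Z_+^4$ with $n-k_1-k_3=n'-k_2-k_4=N\ge0$. Taking eigenfunctions for $f$ proves the main results.

**Theorem 5.1.** *For all $n\in\mathbb Z_+$ and $x\in\mathbb C$, the Askey–Wilson polynomials with arbitrary parameters $t''$ satisfy*
$$
\frac{[\alpha+\beta+1]_n}{[1]_n[\beta+1]_n}\,W_n(x;t'')\,\Phi(\mathbf 0)=\sum_{\mathbf k\in\Lambda,\ k\le n}d(\mathbf k)\,c_{n-k}(\mathbf k)\,U_{n-k}(\mathbf k)\,U'_{n-k}(\mathbf k)\,\Phi(\mathbf k).
$$
*Here $\rho,y,z$ are free, and $\Phi$ is any solution of $X\Phi=[x]^2\Phi$ on $\Lambda$. In particular $\Phi$ may be the ${}_6\varphi_5$-series $\Phi_x$, for which $\Phi(\mathbf 0)=1$.*

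**Theorem 5.2.** *Let $n\ge n'\ge0$ and $\delta=n-n'$. For any solution of $X_\delta\Phi=[x]^2\Phi$ on level $\delta$,*
$$
\frac{[\alpha+\beta+1]_n}{[1]_n[1]_{n'}}\,W_{n'}(x;\hat t+\delta e_1)\,\bigl((T^+)^\delta\Phi\bigr)(\mathbf 0)=\sum d^*(\mathbf k)\,c_N(\mathbf k)\,U_N(\mathbf k)\,U'_N(\mathbf k)\,\Phi(\mathbf k),
$$
*summed as in (5.2). For $\Phi=\Phi_x^*$ the last factor on the left is $[x_1+\hat t_1]_\delta$.*

*Remark 5.3.* The case $n<n'$ follows by interchanging $k_1\leftrightarrow k_2$ and $k_3\leftrightarrow k_4$ and changing the signs of $\rho,\sigma,\sigma'$. This interchanges $T^+$ and $-T^-$.

*Remark 5.4.* The equation $X\Phi=[x]^2\Phi$ at $\mathbf k$ can be solved for $\Phi(\mathbf k+(0,1,1,0))$. By induction on $k_2$, and then on $l$, there is exactly one solution with prescribed values on the face $k_2=0$. The series $\Phi_x$ is the solution equal to $1$ there. By the same triangularity, the powers of $X$ applied to functions supported at one point of this face span all finitely supported functions. So Theorem 5.1, taken for all $x$ and $\Phi$, is equivalent to Proposition 4.1.

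## 6. Product formula

Let $\alpha,\beta>-1$ and $\rho,\sigma,\sigma'\in\mathbb R+\frac{\pi i}{2h}$. Then $q^{t_1},q^{t_2}$ are negative with product $q^{\beta+1}$, and $q^{t_3},q^{t_4}$ are positive with product $q^{\alpha+1}$. The same holds for $t'$ and $t''$.

By [1, §2] the $W_n(y;t)$ are orthogonal for a probability measure $dm$ in the variable $\frac12\langle2y\rangle$. Its support consists of $[-1,1]$ and the finitely many points $y=t_e+Y$ with $Y\in\mathbb Z_+$ and $|q^y|>1$. By (4.2),
$$
\int W_n(y;t)^2dm=\frac{[\alpha+1]_n^2[1+\gamma\pm\rho]_n[1+\gamma\pm\sigma]_n}{D_n},
$$
$$
D_n=\frac{[2n+\alpha+\beta+1][\alpha+\beta+1]_n[\alpha+1]_n}{[\alpha+\beta+1][1]_n[\beta+1]_n}.
$$
Let $\hat p_n,\hat p'_n,\hat p''_n$ be the orthonormal polynomials for $dm,dm',dm''$, with positive leading coefficients.

**Theorem 6.1.** *Let $\alpha\ge\beta\ge0$, and let $x,y,z$ lie in the supports of $dm''$, $dm$, $dm'$. Then*
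$$
K(x,y,z)=\sum_{n=0}^\infty D_n^{-1/2}\,\hat p''_n(x)\,\hat p_n(y)\,\hat p'_n(z)\ \ge\ 0,
$$
*and*
$$
\frac{W_n(y;t)\,W_n(z;t')}{[\alpha+1]_n[1+\gamma\pm\rho]_n}=\int W_n(x;t'')\,K(x,y,z)\,dm''(x).\tag{6.1}
$$

*Proof.* The recurrence coefficients tend to those of the Chebyshev polynomials. So the orthonormal polynomials grow subexponentially in $n$, uniformly on $[-1,1]$. At the mass points they are square summable. Since $D_n$ grows like $q^{-n(\alpha+1)}$, the series converges uniformly in $x$, and (6.1) follows from the norm formula.

Put $\mathcal L(f)=\int fK\,dm''$. By the Weierstrass theorem it suffices to show that $\mathcal L(f^2)\ge0$ for real polynomials $f$. By continuity we may take $\alpha>\beta>0$ generic.

Comparing (6.1) with Proposition 4.1 gives $\mathcal L(f)=(f\{X\}\Omega)(\mathbf 0)$. So for $f=\sum a_nw_n$, Proposition 3.1 yields
$$
\begin{aligned}
\mathcal L(f^2)=\sum_{\mathbf k\in\Lambda}&d(\mathbf k)\prod_a[t_a\pm y]_{k_a}[t'_a\pm z]_{k_a}\\
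&\times\Bigl(\sum_na_nc_{n-k}(\mathbf k)W_{n-k}(y;t+\mathbf k)W_{n-k}(z;t'+\mathbf k)\Bigr)^2 .
\end{aligned}
$$
For real $w$, the numbers $[w+\rho]/i$ and $i[w-\rho]$ are positive. Hence $c_{n-k}(\mathbf k)$ is real and $d(\mathbf k)>0$. The values of $W_{n-k}$ are real as well.

Since $q^{t_a}$ and $q^{t'_a}$ have the same sign, it remains to check that $(q^{t_a+y},q^{t_a-y};q)_{k_a}\ge0$, and likewise for $z$. For $|q^y|=1$ this is a squared modulus. For $y=t_e+Y$ and $a\ne e$ all factors are positive. For $a=e$ the product vanishes if $k_a>Y$, and otherwise it consists of $2k_a$ negative factors. ∎

We pass to the little $q$-Jacobi polynomials $p_n(\xi;a,b;q)={}_2\varphi_1(q^{-n},abq^{n+1};aq;q,q\xi)$. Let $\operatorname{Re}T_1\to+\infty$ with $T_1+T_2$, $T_3$, $T_4$ fixed. Then (2.1), with $T_3$ as the distinguished parameter, gives
$$
\frac{W_n(y;T)}{W_n(T_3;T)}\longrightarrow p_n(\xi;q^{T_3+T_4-1},q^{T_1+T_2-1};q),\qquad \xi=q^{-T_2}\langle2y\rangle,\tag{6.2}
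$$
coefficientwise in $\xi$. The polynomials $p_n=p_n(\cdot\,;q^\alpha,q^\beta;q)$ have squared norm $1/D_n$ for the probability weights $\mathsf w_I\propto q^{(\alpha+1)I}(q^{\beta+1};q)_I/(q;q)_I$ on the points $q^I$, $I\in\mathbb Z_+$; see [7, §7.3].

By dual orthogonality $\sum_nD_np_n(q^Y)^2<\infty$. So $K_{IYZ}=\sum_nD_np_n(q^I)p_n(q^Y)p_n(q^Z)$ lies in $\ell^2(\mathsf w)$ as a function of $I$, and
$$
p_n(q^Y)\,p_n(q^Z)=\sum_{I=0}^\infty\mathsf w_I\,K_{IYZ}\,p_n(q^I).\tag{6.3}
$$

**Theorem 6.2.** *Let $\alpha>-1$ and $\beta\ge0$. Then $K_{IYZ}\ge0$ for all $I,Y,Z\in\mathbb Z_+$ and all $q\in(0,1)$ if and only if $\alpha\ge\beta$.*

*Proof.* Let $\alpha\ge\beta$. In Theorem 6.1 take $\rho=\sigma=\sigma'=L+\frac{\pi i}{2h}$, $y=t_2+Y$ and $z=t_2+Z$. These are mass points for large $L$. Then $t=t'=t''$, and the denominator in (6.1) is $W_n(t_3;t)$. Letting $L\to\infty$ and using (6.2), we find $\sum_I\mathsf w_IK_{IYZ}f(q^I)^2\ge0$ for every real polynomial $f$. The points $q^I$ are isolated, so $K_{IYZ}\ge0$.

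Conversely, if the kernel is nonnegative, then (6.3) gives $\sup_I|p_1(q^I)|^2\le\sup_I|p_1(q^I)|$. Hence
$$
|p_1(1)|=q^{\alpha+1}\frac{1-q^{\beta+1}}{1-q^{\alpha+1}}\le1 .
$$
Letting $q\uparrow1$ gives $\beta\le\alpha$. ∎

## 7. Limit cases

Throughout this section $\rho=\sigma=\sigma'=L\to+\infty$.

**Little $q$-Jacobi polynomials.** Let $C^q_{n,k,l}$ be $C_{n,k,l}$ with every factor $w$ replaced by $[w]$.

**Corollary 7.1.** *For generic $\alpha,\beta,u,v$ and all $\xi$,*
$$
\begin{aligned}
p_n(\xi;q^\alpha,q^\beta;q)={}&\sum_{\mathbf k\in\Lambda,\ k\le n}(-1)^{k_2}q^{km+k_3(\beta+1)+\frac12m(\beta-1)-\binom{k_1}2}\,C^q_{n,k,l}\,\frac{[\beta]_{k_1}[\beta]_{k_2}}{[1]_{k_1}[1]_{k_2}}\\
&\times u^{k_3}(q^{\beta+1}u;q)_{k_1}\,p_{n-k}(uq^{-k_2};q^{\alpha+k+l},q^{\beta+k-l};q)\\
&\times v^k(1/v;q)_{k_2}\,p_{n-k}(vq^{-k_2};q^{\alpha+k+l},q^{\beta+k-l};q)\\
&\times{}_2\varphi_2\Bigl({q^{-k_2},\,q^{\beta+k_1}\atop q^\beta,\,1/v};q,\frac{\xi q^{-m}}{uv}\Bigr).
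\end{aligned}
$$

*Proof.* In Theorem 5.1 take $\Phi=\Phi_x$ with $x=t_2+I$, $y=t_2+Y$, $z=-t_2-Z$, where $(\xi,u,v)=(q^I,q^Y,q^Z)$. The series $\Phi_x$ tends termwise to the ${}_2\varphi_2$-series. The factors of $d$ that contain $\rho$ together tend to $q^{-m(\alpha+2)/2}$. Furthermore, with $T=t+\mathbf k$,
$$
\begin{aligned}
[1+\gamma+\rho]_{n+m}[1+\gamma-\rho]_{n-m}&\sim(-1)^{n-m}q^{-nL-m(n+\gamma+\frac12)},\\
W_N(T_3;T)&\sim(-1)^Nq^{-N(L+m/2)}[\alpha+k+l+1]_N,\\
\prod_a[t_a+y]_{k_a}[t_a+z]_{k_a}&\sim(-1)^{k_1}q^{-2kL-\binom{k_1}2+k_3(\beta+1)}u^{k_3}v^k(q^{\beta+1}u;q)_{k_1}(1/v;q)_{k_2}.
\end{aligned}
$$
The powers of $q^L$ cancel, and (6.2) gives the result. ∎

**The formula of Floris and Koelink.** In (5.2) let $\beta\to0$. Only points with $k_1k_2=0$ remain, and we put $\kappa=k_1-k_2$. Take $y=-t_2-Y$ and $z=-t_2-Z$ with $Y,Z\in\mathbb Z_+$. Divide $T^\pm$, as maps between the levels $\delta$ and $\delta+1$, by $q^{-(2L+2\delta+1)/4}$, and put
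$$
g=q^{-\frac14\left(\kappa(4L-2Y-2Z+\alpha-1)+k_3(2k_3+3\alpha-1)+k_4(2k_4+\alpha+1)\right)}\,(q^{Y+1},q^{Z+1};q)_\kappa^{-1/2}.
$$
Then $gT^\pm g^{-1}$ tends to $\tilde T^\pm$, where, showing only the shifted argument,
$$
\begin{aligned}
\tilde T^+f&=a_{\kappa+1}f(\kappa+1)-b\bigl\{(1-q^{\alpha+k_3})f(k_3+1)+q^{\alpha+k_3}(1-q^{k_4})f(k_4-1)\bigr\},\\
\tilde T^-f&=a_\kappa f(\kappa-1)-b\bigl\{(1-q^{k_3})f(k_3-1)+q^{k_3}(1-q^{\alpha+k_4})f(k_4+1)\bigr\},
\end{aligned}
$$
with $a_\kappa=\sqrt{(1-q^{Y+\kappa})(1-q^{Z+\kappa})}$ and $b=q^{\kappa+(Y+Z+1)/2}/(1-q^{\alpha+k_3+k_4})$.

We now use the notation of [4], with its base $q^2$ replaced by $q$. For $P\in\mathbb Z_+$ consider the vector-valued function
$$
v(\kappa,k_3,k_4)=r^{(\alpha-1)}_{k_3,k_4}(q^P;q)\;f_{(P+k_3-k_4,\,Y+\kappa)}\otimes e_{Z+\kappa}.
$$
By [4, (4.2), (4.3)] and the limits (6.2) of (2.2) and (2.3), the operators $T,T^*$ of [4] satisfy $Tv=\tilde T^+v$ and $T^*v=\tilde T^-v$.

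By (6.2), the normalised left-hand side of (5.2) for $f=v/g$ tends to
$$
p_{n'}\bigl(q^{-\delta-1}(1-T^*T);q^\alpha,q^\delta;q\bigr)T^\delta v(\mathbf 0)=T^\delta p_{n'}(1-TT^*;q^\alpha,q^\delta;q)\,v(\mathbf 0),
$$
where we used $T^*T=qTT^*+1-q$. This is the $q$-disk polynomial $R^{(\alpha)}_{n,n'}(T,T^*)$ applied to $v(\mathbf 0)$.

So the limit of (5.2) expands this vector in the $v(\kappa,k_3,k_4)$, with coefficients independent of $P$. Such an expansion is unique, because the $r^{(\alpha-1)}_{k_3,k_4}$ with fixed $k_3-k_4$ are linearly independent. It is therefore the expansion whose inner product with the affine $q$-Krawtchouk eigenvectors is [4, Thm. 5.1]. The case $n<n'$ follows in the same way from Remark 5.3.

**The limit $q\uparrow1$.** Identity (5.1) is homogeneous in the brackets, so it holds with $[w]$ replaced by $w$. In that version put $y=Ls_1$ and $z=Ls_2$, where $s_i=\sin\theta_i$. Then $L^{-2}X$ tends to
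$$
\begin{aligned}
(s_1+s_2)^2&+s_1s_2(1+s_1)(1+s_2)(Q_+-1)\\
&+s_1s_2(1-s_1)(1-s_2)(Q_--1)-s_1^2s_2^2(Q_0-1).
\end{aligned}
$$
With $A=\alpha+k+l$, and functions written in the coordinates $(k,l,m)$,
$$
\begin{aligned}
A(\beta+k-l)\,Q_+f={}&(\beta+k_1)\bigl\{(\alpha+k)f(k+1,l,m+1)+l\,f(k,l-1,m+1)\bigr\}\\
&+k_2\bigl\{(\alpha-\beta+l)f(k,l+1,m+1)+(\beta+k)f(k-1,l,m+1)\bigr\},\\
(Q_0-1)f={}&\frac{(\alpha+k)(\alpha-\beta+l)}{A(A+1)}\bigl(f(k+1,l+1,m)-f\bigr)\\
&+\frac{l(\beta+k)}{A(A-1)}\bigl(f(k-1,l-1,m)-f\bigr).
\end{aligned}
$$
The operator $Q_-$ is $Q_+$ with $k_1\leftrightarrow k_2$ and $m+1$ replaced by $m-1$.

By the contiguous relations for Jacobi polynomials, the function $f=\zeta^mr^{k-l}R_l^{(\alpha-\beta-1,\beta+k-l)}(2r^2-1)$ satisfies $Q_\pm f=\zeta^{\pm1}rf$ and $Q_0f=r^2f$. For
$$
\zeta=-e^{i\phi}\,\frac{\cos\theta_1\cos\theta_2}{(1+s_1)(1+s_2)}
$$
the eigenvalue of the limit operator is $1-|\cos\theta_1\cos\theta_2+re^{i\phi}\sin\theta_1\sin\theta_2|^2$.

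In the limit of (5.1) for this $f$, the term with index $\mathbf k$ depends on $m$ only through $(\beta)_{k_1}(\beta)_{k_2}e^{im\phi}/(k_1!\,k_2!)$. Summing this over $k_1+k_2=k-l$ gives $C^\beta_{k-l}(\cos\phi)$, and we obtain (1.1).

## References

1. R. Askey and J. Wilson, *Some basic hypergeometric orthogonal polynomials that generalize Jacobi polynomials*, Mem. Amer. Math. Soc. 54 (1985), no. 319.
2. C. F. Dunkl, *An addition theorem for some $q$-Hahn polynomials*, Monatsh. Math. 85 (1978).
3. P. G. A. Floris, *Addition formula for $q$-disk polynomials*, arXiv:math/9411231.
4. P. G. A. Floris and H. T. Koelink, *A commuting $q$-analogue of the addition formula for disk polynomials*, arXiv:math/9509222.
5. G. Gasper, *Banach algebras for Jacobi series and positivity of a kernel*, Ann. of Math. 95 (1972).
6. G. Gasper and M. Rahman, *Nonnegative kernels in product formulas for $q$-Racah polynomials I*, J. Math. Anal. Appl. 95 (1983).
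7. G. Gasper and M. Rahman, *Basic Hypergeometric Series*, 2nd ed., Cambridge University Press, 2004.
8. H. T. Koelink, *Addition formula for 2-parameter family of Askey–Wilson polynomials*, arXiv:math/9412224.
9. H. T. Koelink, *Addition formulas for $q$-special functions*, arXiv:math/9506216.
10. E. Koelink and H. Rosengren, *Harmonic analysis on the $SU(2)$ dynamical quantum group*, arXiv:math/0010093.
11. R. Koekoek, P. A. Lesky and R. F. Swarttouw, *Hypergeometric Orthogonal Polynomials and Their $q$-Analogues*, Springer, 2010 (general reference for the polynomial families).
12. T. H. Koornwinder, *The addition formula for Jacobi polynomials I. Summary of results*, Indag. Math. 34 (1972).
13. T. H. Koornwinder, *The addition formula for little $q$-Legendre polynomials and the $SU(2)$ quantum group*, SIAM J. Math. Anal. 22 (1991), 295–301.
14. T. H. Koornwinder and U. Onn, *$LU$ factorizations, $q=0$ limits, and $p$-adic interpretations of some $q$-hypergeometric orthogonal polynomials*, arXiv:math/0405309.
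15. B. Nazzal, A. Nedelin and S. S. Razamat, *Minimal $(D,D)$ conformal matter and generalizations of the van Diejen model*, SciPost Phys. 12 (2022).
16. M. Noumi and K. Mimachi, *Askey–Wilson polynomials and the quantum group $SU_q(2)$*, Proc. Japan Acad. Ser. A 66 (1990).
17. M. Rahman, *A product formula for the continuous $q$-Jacobi polynomials*, J. Math. Anal. Appl. 118 (1986).
18. M. Rahman and A. Verma, *Product and addition formulas for the continuous $q$-ultraspherical polynomials*, SIAM J. Math. Anal. 17 (1986).
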